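\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{Exact pair creation rates for spinning black holes\\ joined by cosmic strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the Euclidean action for the production of
Kerr--Newman black hole pairs attached to cosmic strings in a magnetic
field. The result is exact in the horizon area, the spin, both charges, the
field strength and the string tensions. A string of tension $\mu$ between
the black holes multiplies the action by $(1-\mu/\mu_c)^{-1}$, with an
explicit critical tension $\mu_c$. For a given magnetic charge, and at any
field strength, the least action belongs to pairs with no spin, no electric
charge and no string between them.
\end{abstract}

\newpage

Black hole pair creation is one of the few topology changing processes whose
rate can be computed. The best understood example is the decay of a magnetic
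field \cite{gib}, which is mediated by the Euclidean section of the Ernst
metric \cite{ernst}. For non-rotating black holes of magnetic charge
$\pm\widehat q$ in a field $\widehat B$, the rate is of order $e^{-I}$ with
\cite{gs,ggs}
\begin{equation}\label{gs}
I=\frac{4\pi\widehat q^{\,2}(1-\widehat q\widehat B)^2}
{1-(1-\widehat q\widehat B)^4}\,.
\end{equation}
Hawking, Horowitz and Ross showed that this action is a quarter of the net
horizon area lost in the process \cite{hhr}.

Much less is known once strings or rotation are added. Emparan \cite{emp}
considered black holes joined by a cosmic string. He found, for weak fields
and to first order in the tension, that the string lowers the rate. A string
already present in the background can instead break or fray \cite{break}.
Ashoorioon and Jahani Poshteh \cite{ajp} combined the two kinds of string
with a magnetic field. They expressed the action in physical variables for
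weak fields, and studied strong fields numerically. Rotating pairs have been
treated in de Sitter space \cite{bm}. For a magnetic background, Astorino
\cite{ast} constructed a rotating instanton but found that it does not
approach the Melvin universe, so that its rate was left undetermined. There
are also first laws involving the regulated area of the acceleration horizon,
for the $C$-metric \cite{ballm}, and for the rotating $C$-metric and the Ernst
metric \cite{ball}.

Below we construct asymptotically Melvin instantons with spin, electric and
magnetic charge, and strings on both parts of the axis. We determine exactly
for which values of the physical parameters they exist, Eq.\,(\ref{range}),
and we find their action as a rational function of those parameters,
Eq.\,(\ref{main}). To our knowledge the closed form is new even for the
configuration of Ref.\,\cite{emp}. It will allow us to compare all these decay
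channels without any expansion. As in the works just cited, we compute the
leading semiclassical exponent, with $G=\hbar=1$, and we represent the strings
by conical deficits carrying the Nambu--Goto action.\footnote{For static black
holes this idealization of a vortex is justified in Ref.\,\cite{agk}. The
backreaction of a vortex on a rotating black hole is subtler \cite{gkw}, and in
that case the conical description is part of our model.}

The initial state is a Melvin universe, which we allow to contain a string of
tension $\mu_0$ along its axis:
\begin{align}\label{melvin}
ds^2&=\Lambda_M^2(-\eta^2dT^2+d\eta^2+d\rho^2)
+\frac{c_0^2\rho^2d\varphi^2}{\Lambda_M^2}\,,\nonumber\\
A_\varphi&=\frac{c_0\widehat B\rho^2}{2\Lambda_M}\,,\qquad
\Lambda_M=1+\tfrac14\widehat B^2\rho^2\,.
\end{align}
Here $(T,\eta)$ are Rindler coordinates, $c_0=1-4\mu_0>0$, and $\varphi$ has
period $2\pi$, as it will throughout. After the pair has formed, this string
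runs from each black hole to infinity along what we call the outer axis. The
inner axis, between the black holes, carries a string of tension $\mu$, and we
write $c=1-4\mu>0$. The process of Ref.\,\cite{emp} has $\mu_0=0$.

It is convenient to reduce along $\partial_\varphi$, writing
\begin{equation}\label{red}
ds^2=f(d\varphi-\omega\,dt)^2+f^{-1}h\,,\qquad h=-W^2dt^2+h_2\,.
\end{equation}
We need the following standard facts \cite{pot,gmp}. The Maxwell field is
encoded in a complex potential $\Phi$ with ${\rm Re}\,\Phi=A_\varphi$, and
$\omega$ is dual to a twist potential $\chi$. In terms of
$E=f+|\Phi|^2+i\chi$, the Einstein--Maxwell equations are those of
three-dimensional gravity with Lagrangian $R_h-{\cal L}$, where
\begin{equation}\label{sigma}
{\cal L}=\frac{|\nabla E-2\bar\Phi\nabla\Phi|^2}{2f^2}
+\frac{2|\nabla\Phi|^2}{f}\,.
\end{equation}
For real $b$, the Harrison transformation
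\begin{equation}\label{harrison}
E\to\frac E\Lambda\,,\qquad \Phi\to\frac{\Phi+bE/2}{\Lambda}\,,\qquad
\Lambda=1+b\Phi+\tfrac14b^2E\,,
\end{equation}
is an isometry of the target metric in Eq.\,(\ref{sigma}). It leaves $h$
unchanged, sends $f$ to $f/|\Lambda|^2$, and is inverted by $b\to-b$. Finally,
the potentials are constant on each part of the axis, and their jumps give the
conserved charges. We always choose $E=\Phi=0$ on the outer axis. On the inner
axis we then have
\begin{equation}\label{charges}
\Phi=2Q\,,\quad E=4Z\,,\qquad
Q\equiv\widehat q+i\widehat e\,,\quad Z\equiv|Q|^2+2iJ\,.
\end{equation}
Here $\widehat q$ and $\widehat e$ are the magnetic and electric charges of one
black hole, and $J$ is its angular momentum, electromagnetic part included.
The sign of $\widehat q$ is such that the field pulls the pair apart when
$\widehat q\widehat B>0$.

We will apply Eq.\,(\ref{harrison}) to the charged rotating $C$-metric
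\cite{pd}, which we call the seed. In factorized form \cite{ht} it reads
\begin{align}\label{seed}
ds^2=\frac1{A^2(x-y)^2}\Bigl\{&\frac{G(y)}H\bigl[dt-wC(1-x^2)d\varphi\bigr]^2
+H\Bigl(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\Bigr)\nonumber\\
&+\frac{G(x)}H\bigl[C(1+w^2y^2)d\varphi-wy^2dt\bigr]^2\Bigr\}\,,
\end{align}
with
\begin{gather}
\Phi=Cq\,\frac{(1+x)(1+iwy)}{1+iwxy}\,,\qquad H=1+w^2x^2y^2\,,\nonumber\\
G(\xi)=(1-\xi^2)P(\xi)\,,\qquad P(\xi)=(1+\alpha_+\xi)(1+\alpha_-\xi)\,.
\label{seedf}
\end{gather}
The charge parameter $q$ is complex, $A$ and $C$ are positive, and
\begin{equation}\label{seedrange}
\alpha_+\alpha_-=w^2+A^2|q|^2\,,\qquad
0\le\alpha_-\le\alpha_+<1\,,\qquad\alpha_+>0\,.
\end{equation}
In more familiar notation $\alpha_\pm=Ar_\pm$ and $w=aA$. We abbreviate
$\sigma=\alpha_++\alpha_-$ and $P_0=P(-1)$. The region of interest lies
between the outer axis $x=-1$ and the inner axis $x=1$, and between the black
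hole horizon $y=-1/\alpha_+$ and the acceleration horizon $y=-1$. Spatial
infinity is at $x=y=-1$.

Comparison with Eq.\,(\ref{red}) gives
\begin{gather}
f=\frac{C^2G(x)F}{A^2(x-y)^2}\,,\qquad
F=\frac1H\Bigl[(1+w^2y^2)^2+w^2(1-x^2)\frac{G(y)}{P(x)}\Bigr]\,,\nonumber\\
W^2=-\frac{C^2G(x)G(y)}{A^4(x-y)^4}\,,\qquad
C\omega=\frac w{1+w^2y^2}\Bigl[y^2+\frac{G(y)}{P(x)F}\Bigr]\,.\label{fw}
\end{gather}
In our region $0\le P(y)\le P(x)$, and
$(1+w^2y^2)^2>w^2(y^2-1)$. Hence $F>0$, and the orbits of $\partial_\varphi$
are spacelike away from the axis. At $x=\pm1$ we have $F=H$. The ratio of
circumference to $2\pi$ times radius on the outer and inner axes is therefore
\begin{equation}\label{cones}
c_0=C(1-\alpha_+)(1-\alpha_-)\,,\qquad c_s=C(1+\alpha_+)(1+\alpha_-)\,,
\end{equation}
where the subscript $s$ labels quantities of the seed.

The twist potential is found by integrating
\begin{equation}\label{twist}
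\partial_x\chi=2\,{\rm Im}(\bar\Phi\,\partial_x\Phi)
-\frac{C^3G(x)F^2}{A^2(x-y)^2}\,\partial_y\omega
\end{equation}
from $x=-1$. On the acceleration horizon, Eqs.\,(\ref{seedf}) and (\ref{fw})
yield
\begin{align}
C\partial_y\omega&=-\frac{2w(1+x)\bigl[\sigma(1+w^2x)-A^2|q|^2(1-x)\bigr]}
{(1+w^2)^3P(x)}\,,\label{dom}\\
\partial_x\chi&=\frac{2C^2w(1+w^2)}{A^2}\,
\frac{\sigma(1-x)(1+w^2x)+4A^2|q|^2x}{(1+w^2x^2)^2}\,.
\end{align}
The even part of the last fraction is the derivative of $\sigma x/(1+w^2x^2)$,
so $\chi=4C^2w\sigma/A^2$ on the inner axis. The charges of the seed are thus
\begin{equation}\label{seedch}
Q_s=Cq\,,\qquad Z_s=\frac{C^2}{A^2}(\alpha_++iw)(\alpha_-+iw)\,.
\end{equation}

To subtract the background we need the geometry near infinity beyond leading
order. Let $u=1+x$ and $v=-1-y$, and define
\begin{equation}
\gamma=\frac{G''(-1)}{2G'(-1)}
=\frac{\alpha_+}{1-\alpha_+}+\frac{\alpha_-}{1-\alpha_-}-\frac12\,,\qquad
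\delta=\frac{w^2}{1+w^2}\,.
\end{equation}
Then
\begin{align}
G(x)&=2P_0u\,[1+\gamma u+\dots]\,,&F&=(1+w^2)[1+2\delta(u+v)+\dots]\,,\nonumber\\
-G(y)&=2P_0v\,[1-\gamma v+\dots]\,,&H&=(1+w^2)[1+2\delta(v-u)+\dots]\,.
\label{exp}
\end{align}
In this paragraph the dots stand for analytic functions of $(u,v)$ that vanish
to second order. Introduce the isothermal coordinate
\begin{align}
\zeta&=\sqrt{\frac{P_0}2}\Bigl(\int_y^{-1}\frac{d\xi}{\sqrt{-G}}
-i\int_{-1}^x\frac{d\xi}{\sqrt G}\Bigr)\nonumber\\
&=\sqrt v\,[1+\tfrac16\gamma v+\dots]-i\sqrt u\,[1-\tfrac16\gamma u+\dots]\,,
\end{align}
and set
\begin{equation}
\eta+i\rho=L\Bigl[\frac1\zeta-\Bigl(\delta+\frac\gamma3\Bigr)\zeta\Bigr]\,,
\qquad L^2=\frac{2(1+w^2)}{P_0A^2}\,.
\end{equation}
The quantity $|\zeta|^2$ is the difference of the values of a single analytic
function at $u$ and at $-v$. It is therefore divisible by $u+v$, and
$|\zeta|^2=(u+v)[1+\gamma(v-u)/3+\dots]$. It follows that
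\begin{align}
\rho^2&=\frac{L^2u}{(u+v)^2}\,[1+\gamma u+2\delta(u+v)+\dots]\,,\nonumber\\
\eta^2&=\frac{L^2v}{(u+v)^2}\,[1-\gamma v-2\delta(u+v)+\dots]\,,\label{rhoeta}\\
d\eta^2+d\rho^2&=\frac{L^2|d\zeta|^2}{(u+v)^2}\,[1+2\delta(v-u)+\dots]\,.
\nonumber
\end{align}
By Eq.\,(\ref{exp}), these first order terms are exactly those of $f$, $W^2/f$
and $h_2/f$, respectively. With $r^2=\rho^2+\eta^2\simeq L^2/(u+v)$ and
$\kappa=P_0/(1+w^2)$ we conclude that
\begin{equation}\label{falloff}
f\simeq c_0^2\rho^2\,,\qquad W\simeq\kappa c_0\rho\eta\,,\qquad
h_2\simeq c_0^2\rho^2(d\eta^2+d\rho^2)\,,
\end{equation}
each up to a factor $1+O(r^{-4})$. The errors are uniform in angle and keep
their order under $r\partial_r$. (For the static $C$-metric, coordinates with
this fall-off were given in Ref.\,\cite{ballm}.) Moreover, Eq.\,(\ref{dom})
shows that the analytic function $\partial_y\omega$ vanishes at $u=v=0$. The
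right hand side of Eq.\,(\ref{twist}) is then bounded near infinity, and
\begin{equation}\label{falloff2}
\Phi\,,\ \chi=O(u)=O(\rho^2/r^4)\,.
\end{equation}

Now we switch on the magnetic field. The transformation (\ref{harrison}) with
\begin{equation}
b=\widehat B/c_0
\end{equation}
takes the flat cone, $E=c_0^2\rho^2$ and $\Phi=0$, into Eq.\,(\ref{melvin}).
Applied to the seed it has $\Lambda=\Lambda_M[1+O(r^{-4})]$, by
Eqs.\,(\ref{falloff}) and (\ref{falloff2}). The new $h$, $f$, $E$ and $\Phi$
thus tend to their Melvin values, with $T=\kappa t$, whatever the spin and the
charges. It is essential here that both complex potentials vanish on the outer
axis before the transformation is made. In Ref.\,\cite{ast} the potential
$\Phi$ has a non-zero imaginary part there.

The identity ${\rm Re}(E\bar\Lambda)=f+|\Phi+bE/2|^2$ shows that $\Lambda$ has
no zeros off the axis. On the outer axis $\Lambda=1$, so $c_0$ is unchanged.
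On the inner axis $\Lambda$ is a constant, which we require to be non-zero and
call $1/U$. The conical factor there gets divided by $|\Lambda|^2$. Applying
the inverse transformation to Eq.\,(\ref{charges}), we can express $U$ and the
seed data through the physical parameters of the magnetized solution:
\begin{gather}
U=1-2bQ+b^2Z\,,\label{U}\\
Z_s=\frac ZU\,,\qquad Q_s=\frac{Q-bZ}U\,,\qquad c_s=\frac c{|U|^2}\,.\label{map}
\end{gather}
For any $Q$, $J$ and $b$ we have
\begin{equation}\label{ZU}
{\rm Re}(Z\bar U)=|Q-bZ|^2\,,
\end{equation}
so Eq.\,(\ref{map}) always respects the relation ${\rm Re}\,Z_s=|Q_s|^2$.

The instanton is obtained by continuing $t=i\tau$. The four-dimensional fields
become complex, but in the reduced description $h$ becomes a real Riemannian
metric and the potentials do not change at all. The surface gravity of a
horizon is $|\nabla W|=|G'(y)|/[2(1+w^2y^2)]$. This equals $\kappa$ on the
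acceleration horizon, and
\begin{equation}\label{kbh}
\kappa_{\rm bh}=\frac{(1-\alpha_+^2)(\alpha_+-\alpha_-)}{2(\alpha_+^2+w^2)}
\end{equation}
on the black hole. We give $\tau$ the period $\beta=2\pi/\kappa$. The surface
$\tau=0,\beta/2$ is then totally geodesic in $h$ and carries the initial data
of the Lorentzian pair. We do not yet impose $\kappa_{\rm bh}=\kappa$. A
conical singularity at the black hole horizon is allowed when its area
${\cal A}_{\rm bh}\equiv4S$ is held fixed \cite{micro}, and the smooth
instanton will be recovered by varying $S$. Extremal black holes will be
regarded as a limiting case.

The appropriate action is the Einstein--Maxwell action with the boundary terms
that fix the electric charge and the angular momentum
\cite{bm,micro,dual}, plus the Nambu--Goto action of the strings. These
boundary terms perform the Legendre transformation from $A_t$ and $\omega$ to
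the dual potentials. In particular, the two horizons need not share their
angular velocity or their electric potential. After reduction the action is
\begin{equation}\label{action}
I=-\frac18\int(R_h-{\cal L})-\frac14\int_{r=r_0}K
-\frac18\int_{\rm axes}\partial_n\ln f\,,
\end{equation}
where the measures, the outward normal $n$ and the extrinsic curvature $K$
refer to $h$. The last term arises because the reduced Ricci scalar contains
the total derivative $\nabla^2\ln f$. At the cutoff $r=r_0$ this converts the
four-dimensional Gibbons--Hawking term into the three-dimensional one, while
on thin tubes around the axes it survives. Inside a tube, the conical
curvature contributes minus the tension times the worldsheet area, and cancels
the Nambu--Goto term.

On a solution $R_h={\cal L}$, apart from the conical curvature at the black
hole horizon. The latter contributes
$-\frac14(2\pi-\beta\kappa_{\rm bh})l_{\rm bh}$, where $l={\cal A}/2\pi$ is
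the length of a horizon in $h_2$. At the cutoff $K=k+\partial_nW/W$, with $k$
the geodesic curvature in $h_2$. On the axes $\frac12W\partial_n\ln f$ may be
replaced by $\partial_nW$, because $W/\sqrt f$ is smooth there. Now, the field
equation $(R_h)_{\tau\tau}=0$ says that $W$ is harmonic in $h_2$. Its flux
through the cutoff and the axes is hence
$\kappa\,l_{\rm acc}+\kappa_{\rm bh}l_{\rm bh}$, and we get
\begin{equation}\label{onshell}
I=-\frac14({\cal A}_{\rm acc}+{\cal A}_{\rm bh})
-\frac\beta4\int_{r=r_0}Wk\,dl\,.
\end{equation}
This involves only $h$, so it is not affected by the Harrison transformation.

From Eq.\,(\ref{onshell}) we must subtract the same expression for the
background, cut off at the same $r_0$. Let us check that the boundary data
match well enough. Since Eq.\,(\ref{harrison}) is a target space isometry, it
suffices to compare the seed with the flat cone. The induced metrics and the
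values of $f$ agree to relative order $r_0^{-4}$, and the momenta conjugate to
their logarithms integrate to $O(r_0^2)$. The remaining mismatches, measured
with the target metric, are $\chi/f=O(r_0^{-4})$ and
$|\Phi|/\sqrt f=O(r_0^{-3})$, and their momenta vanish in the background. None
of them contributes as $r_0\to\infty$. Next, if $\theta$ is the polar angle in
the $(\eta,\rho)$ plane, Eq.\,(\ref{falloff}) gives
$Wk\,dl=2\kappa c_0\rho\eta\,[1+O(r_0^{-4})]\,d\theta$. The last term in
Eq.\,(\ref{onshell}) therefore cancels against the background up to
$O(r_0^{-2})$. We are left with
\begin{equation}\label{area}
I=-\tfrac14\Delta{\cal A}_{\rm acc}-S\,,
\end{equation}
which extends the area formula of Ref.\,\cite{hhr} to the present solutions.

On either horizon $dl=C(1+w^2y^2)\,dx/[A^2(x-y)^2]$. Let $\ell=\pi C/A^2$. The
acceleration horizon, cut off at a small value of $u$, has area
$2\ell(1+w^2)(1/u-1/2)$. By Eq.\,(\ref{rhoeta}), the corresponding background
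area is $\pi c_0\rho^2=2\ell(1+w^2)(1/u+\gamma+2\delta)+O(u)$. Thus
\begin{align}
-\tfrac14\Delta{\cal A}_{\rm acc}&=\frac{\ell(1+w^2)}2
\Bigl[\frac1{1-\alpha_+}+\frac1{1-\alpha_-}\Bigr]-\ell\,,\nonumber\\
S=\ell\,\frac{\alpha_+^2+w^2}{1-\alpha_+^2}&=\frac{\ell(1+w^2)}2
\Bigl[\frac1{1-\alpha_+}+\frac1{1+\alpha_+}\Bigr]-\ell\,,\label{areas}
\end{align}
and
\begin{equation}\label{Ipar}
I=\frac{\ell\sigma(1+w^2)}{2(1+\alpha_+)(1-\alpha_-)}\,.
\end{equation}

It remains to eliminate the parameters of the seed. This is the step at which
Refs.\,\cite{emp,ajp} resort to an expansion. It can be done exactly by means
of the two combinations
\begin{align}
\lambda&\equiv\frac c{c_0|U|^2}=\frac{c_s}{c_0}
=\frac{(1+\alpha_+)(1+\alpha_-)}{(1-\alpha_+)(1-\alpha_-)}\,,\nonumber\\
\nu&\equiv\frac{\pi Z}{c_0US}=\frac{\pi Z_s}{c_0S}
=\frac{(1+\alpha_+)(\alpha_-+iw)}{(1-\alpha_-)(\alpha_+-iw)}\,,\label{lamnu}
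\end{align}
where we have used Eqs.\,(\ref{cones}), (\ref{seedch}), (\ref{map}) and
(\ref{areas}). They satisfy
\begin{gather}
\lambda-1=\frac{2\sigma}{(1-\alpha_+)(1-\alpha_-)}\,,\qquad
1+\nu=\frac{\sigma(1+iw)}{(1-\alpha_-)(\alpha_+-iw)}\,,\label{ids}\\
\frac{\lambda+\nu}{1+\nu}=\frac{1+\alpha_+}{1-\alpha_+}\;\frac{1-iw}{1+iw}\,.
\label{moeb}
\end{gather}
Eq.\,(\ref{ids}) shows that Eq.\,(\ref{Ipar}) is just
$I=S|1+\nu|^2/(\lambda-1)$. This is our main result:
\begin{equation}\label{main}
I=\frac{\bigl|\,c_0US+\pi Z\,\bigr|^2}{c_0S\,\bigl(c-c_0|U|^2\bigr)}\,,
\end{equation}
where, written out in full,
\begin{gather*}
c=1-4\mu\,,\qquad c_0=1-4\mu_0\,,\qquad
Z=\widehat q^{\,2}+\widehat e^{\,2}+2iJ\,,\\
U=1-\frac{2\widehat B}{c_0}(\widehat q+i\widehat e)
+\frac{\widehat B^2}{c_0^2}\,Z\,.
\end{gather*}

We can also say precisely when the process is possible. The family contains a
solution with given $S>0$, $\widehat q$, $\widehat e$, $J$, $\widehat B$, $\mu$
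and $\mu_0$ if and only if
\begin{equation}\label{range}
0<c_0|U|^2<c\,,\qquad S\ge\frac{\pi|Z|}{\sqrt{c\,c_0}}\,,
\end{equation}
and it then contains exactly one. To prove this, note that for $U\ne0$ these
conditions read $\lambda>1$ and $|\nu|^2\le\lambda$, and that
${\rm Re}\,\nu\ge0$ by Eq.\,(\ref{ZU}). Let
$t_\pm=(1+\alpha_\pm)/(1-\alpha_\pm)$. Eqs.\,(\ref{lamnu}) and (\ref{moeb})
force $t_+=|\lambda+\nu|/|1+\nu|$ and $t_-=\lambda/t_+$. The inequalities in
Eq.\,(\ref{seedrange}) amount to $\lambda>1$ and $1\le t_-\le t_+$. We have
\begin{align}
|\lambda+\nu|^2-\lambda|1+\nu|^2&=(\lambda-1)(\lambda-|\nu|^2)\,,\nonumber\\
\lambda^2|1+\nu|^2-|\lambda+\nu|^2&=(\lambda-1)
\bigl[2\lambda\,{\rm Re}\,\nu+(\lambda+1)|\nu|^2\bigr]\,.\label{ineqs}
\end{align}
For $\lambda>1$, the first line shows that $t_-\le t_+$ is equivalent to
$|\nu|^2\le\lambda$, with equality for extremal black holes. The second shows
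that $t_-\ge1$ is automatic. So Eq.\,(\ref{range}) is necessary, and when it
holds it determines admissible $\alpha_\pm$. The left hand side of
Eq.\,(\ref{moeb}) has positive real part, so its phase determines a finite $w$.
It is also an injective function of $\nu$, so these $\alpha_\pm$ and $w$
reproduce the prescribed $\nu$. Then $c_0$ fixes $C$, $S$ fixes $A$, and we set
$q=Q_s/C$. The remaining equality in Eq.\,(\ref{seedrange}) is
${\rm Re}\,Z_s=|Q_s|^2$, which holds by Eq.\,(\ref{ZU}). This completes the
proof.

Let us now vary the size of the black holes, assuming $Z\neq0$. Since
$\nu\propto1/S$, we find
\begin{equation}
\frac{\partial I}{\partial S}+1=\frac{\lambda-|\nu|^2}{\lambda-1}
=\frac{(1+w^2)(1+\alpha_+)(\alpha_+-\alpha_-)}{2(1-\alpha_-)(\alpha_+^2+w^2)}
=\frac{\kappa_{\rm bh}}\kappa\,,
\end{equation}
as one expects from the first laws of Refs.\,\cite{ballm,ball}. The instanton
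is therefore smooth precisely when $|\nu|=1$, and this is the absolute minimum
of $I$ as a function of $S$. It always satisfies the second condition in
Eq.\,(\ref{range}). The entropy and the action of the smooth instanton are
\begin{equation}\label{smooth}
S_*=\frac{\pi|Z|}{c_0|U|}\,,\qquad
I_*=2\pi\,\frac{|Z||U|+|Q-bZ|^2}{c-c_0|U|^2}\,.
\end{equation}
For strictly extremal black holes, the prescription of Ref.\,\cite{hhr} omits
the term $-S$ in Eq.\,(\ref{area}). It gives
\begin{equation}\label{ext}
I_{\rm ext}=2\pi\,\frac{\sqrt{c/c_0}\;|Z|+|Q-bZ|^2}{c-c_0|U|^2}\,.
\end{equation}

Several known results serve as checks. For $\widehat e=J=\mu_0=0$, which is
the case studied in Ref.\,\cite{emp}, Eq.\,(\ref{smooth}) becomes
\begin{equation}\label{static}
I_*=\frac{4\pi\widehat q^{\,2}(1-\widehat q\widehat B)^2}
{1-4\mu-(1-\widehat q\widehat B)^4}\,.
\end{equation}
At $\mu=0$ this is Eq.\,(\ref{gs}). For $\mu\ll\widehat q\widehat B\ll1$,
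\begin{equation}
I_*=\pi\widehat q^{\,2}\Bigl[\frac1{\widehat q\widehat B}-\frac12
+\frac\mu{\widehat q\widehat B}\Bigl(\frac1{\widehat q\widehat B}+1\Bigr)
+\dots\Bigr]\,.
\end{equation}
This agrees with Ref.\,\cite{emp}, except that the last constant is given there
as $2$. A footnote in Ref.\,\cite{ajp} reports the value $1$, which the exact
formula confirms. In the same limit Eq.\,(\ref{ext}) exceeds $I_*$ by
$\pi\widehat q^{\,2}$, as it should \cite{dggh,hhr}. For general charges, and
to leading order in the field and the tensions, Eq.\,(\ref{main}) takes the
Schwinger form
\begin{equation}\label{schw}
I\simeq\frac{\pi M^2}{\widehat q\widehat B+\mu_0-\mu}\,,\qquad
M^2=\frac{|S+\pi Z|^2}{4\pi S}\,.
\end{equation}
Here $M$ is the Christodoulou--Ruffini mass \cite{cr}, which is known to appear
also in the thermodynamics of magnetized and accelerated black holes
\cite{acov}. For $\widehat B=0$, Eq.\,(\ref{schw}) becomes exact upon replacing
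$S$ by $c_0S$. The first correction odd in $J$ shifts $M$ by
$-\widehat eJ\widehat B/M$. This is the energy of a magnetic dipole with the
Kerr--Newman gyromagnetic ratio $g=2$.

The tension of the string joining the black holes enters Eq.\,(\ref{main})
only through the denominator, and $S_*$ does not depend on it. Hence, both at
fixed area and for the smooth instanton,
\begin{equation}\label{pole}
I(\mu)=\frac{I(0)}{1-\mu/\mu_c}\,,\qquad
\mu_c=\tfrac14\bigl(1-c_0|U|^2\bigr)\,,\qquad 0\le\mu<\mu_c\,.
\end{equation}
The suppression found in Ref.\,\cite{emp} thus persists for every field
strength, spin and charge, and the channel closes at $\mu=\mu_c$. In that paper
the leading correction was identified with the Nambu--Goto action of the
string. This observation has an exact counterpart. The area of the worldsheet
at $x=1$ is
\begin{equation}
{\cal A}_{\rm str}=\frac\beta{|U|^2}\int_{-1/\alpha_+}^{-1}
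\frac{dy}{A^2(1-y)^2}
=\frac{\pi(1+w^2)}{|U|^2A^2(1+\alpha_+)(1-\alpha_-)}\,,
\end{equation}
while $\mu_c-\mu=|U|^2(c_s-c_0)/4=|U|^2C\sigma/2$. Comparing with
Eq.\,(\ref{Ipar}) we see that $I=(\mu_c-\mu){\cal A}_{\rm str}$. Together with
Eq.\,(\ref{pole}), this gives
\begin{equation}
\frac{\partial I}{\partial\mu}={\cal A}_{\rm str}\,,\qquad
I(\mu)-I(0)=\mu\sqrt{{\cal A}_{\rm str}(\mu)\,{\cal A}_{\rm str}(0)}\,.
\end{equation}
The first relation is required by the variational principle. We have not used
it, so it is an independent test of the background subtraction in the presence
of rotation. The second says that the full cost of the string is its
Nambu--Goto action, evaluated on the geometric mean of the areas with and
without backreaction.

Finally, we can compare all the channels that have the same magnetic charge in
a given background. Let $p=1-b\widehat q$, and assume $\widehat q\,p\neq0$ and
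$\mu\ge0$. Then
\begin{equation}
U=p^2+b^2\widehat e^{\,2}-2ib(\widehat e-bJ)\,,\qquad
Q-bZ=\widehat qp-b\widehat e^{\,2}+i(\widehat e-2bJ)\,.
\end{equation}
For $\widehat B\ne0$, the first condition in Eq.\,(\ref{range}) confines
$\widehat e$ and $J$ to a bounded region. For instance, when
$\widehat e=\mu_0=0$ it requires
$4\widehat B^4J^2<1-4\mu-(1-\widehat q\widehat B)^4$. Since $|U|\ge p^2$, the
denominator in Eq.\,(\ref{smooth}) is at most $c-c_0p^4$, and the channel with
$\widehat e=J=0$ is open whenever any other is. In the numerator we use
$|Z|\ge|Q|^2$ and $|U|\ge{\rm Re}\,U$, to find
\begin{align}
|Z||U|+|Q-bZ|^2&\ge(\widehat q^{\,2}+\widehat e^{\,2})(p^2+b^2\widehat e^{\,2})
+(\widehat qp-b\widehat e^{\,2})^2+(\widehat e-2bJ)^2\nonumber\\
&=2\widehat q^{\,2}p^2+\widehat e^{\,2}(p-b\widehat q)^2
+2b^2\widehat e^{\,4}+(\widehat e-2bJ)^2\,.
\end{align}
The inequality is strict unless $J=0$, and in that case the last term is
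positive unless $\widehat e=0$. Therefore
\begin{equation}\label{bound}
I\ge I_*\ge\frac{4\pi\widehat q^{\,2}p^2}{c-c_0p^4}
\ge\frac{4\pi\widehat q^{\,2}p^2}{1-c_0p^4}\,.
\end{equation}
The three inequalities are saturated only for $S=S_*$, for $\widehat e=J=0$,
and for $\mu=0$, respectively. In particular, the energy gained by aligning the
dipole moment with the field never pays for the spin and electric charge needed
to produce it, however strong the field.

The comparison (\ref{bound}) is among the Kerr--Newman pairs constructed here,
and we have not excluded saddle points outside this family. Nor have we
computed the fluctuation determinant, which will matter near extremality and
wherever $I$ is not large. The latter happens as $p\to0$, when the black holes
intercept all of the background flux. The method rests on the invariance of
Eq.\,(\ref{onshell}) under the symmetries of the reduced theory, so it may also
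be useful for dilatonic and multiply charged black holes, for which Harrison
transformations are available \cite{dggh,comp}.

\end{document}
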